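\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[parfill]{parskip}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\RE}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adm}{\widetilde{d}_\Omega}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Smooth Concave Distance Approximation in Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algorithms that follow the gradient of a distance field need the field to be smooth and free of false local optima. Abdelkader and Mount showed that the distance to the boundary of a convex polytope in $\RE^d$ has a smooth absolute $\eps$-approximation that can be evaluated in $O(\log(1/\eps))$ time from $O(1/\eps^{d/2})$ storage. This exceeds the storage for approximate membership by a factor of $1/\sqrt{\eps}$, and the approximation may have spurious local minima.

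We remove both drawbacks at once. For any convex body in fixed dimension, we give an infinitely differentiable, strictly concave approximation with gradient norm at most $1$ and Hessian norm $O(1/\eps)$. It can be evaluated in $O(\log(1/\eps))$ time from $O(1/\eps^{(d-1)/2})$ storage. The storage bound holds even when counted in bits, where it matches the information-theoretic lower bound.
\end{abstract}

\section{Introduction}

Distance fields drive many iterative procedures, from motion planning to collision response. Such a procedure evaluates the field, moves along its gradient, and repeats. When the field is approximated to save space, small errors in value are usually harmless, but errors in shape are not. A jump can cause oscillation, and a false optimum can trap the iteration.

Consider a convex body $\Omega\subset\RE^d$ of unit diameter, and let $d_\Omega(x)$ be the distance from $x\in\Omega$ to its boundary. This function is concave and $1$-Lipschitz. For polytopes, Abdelkader and Mount~\cite{AbM23} approximated it to within $\eps$ by a smooth function whose gradient and Hessian have norms $O(1)$ and $O(1/\eps)$. Their structure has query time $O(\log(1/\eps))$ and storage $O(1/\eps^{d/2})$. They later extended the approach to relative errors for finite point sets~\cite{AbM25}. To our knowledge, the bounds for $d_\Omega$ have not been improved, even without a continuity requirement.

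Two issues are left open in~\cite{AbM23}. First, approximate membership in $\Omega$ can be decided in the same time from only $O(1/\eps^{(d-1)/2})$ words~\cite{AFM17,AbM18,AbM24}. Second, the approximation can have spurious local minima, and the authors ask whether these can be eliminated. This leads to the question studied here: \emph{Can the boundary distance be approximated by a smooth concave function at no greater cost than membership?}

\subsection{On Lifting and Concavity}

The extra storage in~\cite{AbM23} comes from treating the graph of $d_\Omega$ as an arbitrary convex surface in $\RE^{d+1}$. But $d_\Omega$ is a minimum of affine functions with \emph{unit} slopes, and Dudley's argument~\cite{Dud74} shows that $O(1/\eps^{(d-1)/2})$ of them suffice. The difficulty lies in finding and blending the relevant ones quickly, since all of them may be nearly optimal at one point, such as the center of a ball. Concavity is lost for a different reason: the weights of a partition of unity add terms of either sign to the Hessian.

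We blend by smooth maxima instead. We divide the sphere of slopes into small caps, each of which defines a subproblem. Our key geometric fact is that few regions of a Macbeath-type cover see three well-separated, nearly optimal slopes. In those regions we can afford a direct construction with polylogarithmic overhead, and we arrange for it to override the subproblems. Everywhere else only $O(1)$ subproblems matter. Two rounds of this reduction leave subproblems small enough to scan.

Several ingredients are borrowed. The search hierarchy follows Arya, da Fonseca, and Mount~\cite{AFM17} and Abdelkader and Mount~\cite{AbM18}, and the balancing of primal against dual volumes is in the spirit of~\cite{AFM12}. Smooth maxima are a standard tool of convex approximation~\cite{Aza13}. We regularize by the log-Laplace transform that underlies the entropic barrier~\cite{BuE14}. Our encoding ends with table lookup, as is customary for succinct structures.

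\subsection{Main Result}

Throughout, $d\ge2$ is fixed, hidden constants depend only on $d$, and $\BB(R)$ is the closed ball of radius $R$ about the origin. We assume that $0\in\Omega\subseteq\BB(1)$, which covers every body of unit diameter after a translation. Queries use unit-cost real arithmetic, comparisons, square roots, and the exponential function, which is also used in~\cite{AbM23}.

\begin{theorem}\label{thm:main}
Given a convex body $\Omega$ and $0<\eps\le1/2$, there is a strictly concave $C^\infty$ function $\adm$ with $d_\Omega\le\adm\le d_\Omega+\eps$ on $\Omega$. It can be evaluated, with its gradient and Hessian, from a data structure with
\[
 \text{Query time}=O(\log(1/\eps))\qquad\text{and}\qquad
 \text{Storage}=O(1/\eps^{(d-1)/2}).
\]
Throughout $\Omega$, we have $|\nabla\adm|\le1$ and $\|\nabla^2\adm\|=O(1/\eps)$.
\end{theorem}

By strict concavity, $\adm$ has no local minimum in the interior of $\Omega$. Its only local maximum on $\Omega$ is the center of an inscribed ball whose radius is within $\eps$ of the largest possible. The proof in fact approximates the signed distance on all of $\BB(1)$, so the structure also answers approximate membership queries.

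\begin{theorem}\label{thm:bits}
The data structure of Theorem~\ref{thm:main} can be chosen to occupy $O(1/\eps^{(d-1)/2})$ bits. The query time is unchanged, provided that any $O(\log(1/\eps))$ consecutive bits can be read in unit time.
\end{theorem}

Standard arguments show that these bounds are tight, even for polytopes.

\begin{lemma}
Any data structure giving an absolute $\eps$-approximation to $d_\Omega$ needs at least $c/\eps^{(d-1)/2}$ bits in the worst case, for a constant $c>0$. Suppose that it reads $O(\log(1/\eps))$ bits per step, at addresses that depend on the query only through comparisons, as ours does. Then its worst-case query time is at least $c\log(1/\eps)$. Finally, for a cube and small $\eps$, any $C^2$ approximation has Hessian norm at least $1/(2\eps)$ somewhere.
\end{lemma}

\begin{proof}
Let $\eps\le1/8$ and $a=1/2-2\eps$. Choose $m=\Theta(1/\eps^{(d-1)/2})$ unit vectors with $u_i\cdot u_j\le1-8\eps$ for $i\ne j$, and a polytope nested between $\BB(1/2)$ and $\BB(1)$. For $I\subseteq\{1,\dots,m\}$, intersect the polytope with the halfspaces $u_i\cdot x\le a$, $i\in I$. The boundary distance of $au_i$ is $0$ if $i\in I$, and at least $2\eps$ otherwise. The answers therefore determine $I$, which requires $m$ bits.

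With query time $Q$, the decision tree of a given structure makes at most $Q2^Q$ reads in all. Their contents determine every answer, so $m=O(Q2^Q\log(1/\eps))$. For the last claim, take a second difference with step $2\eps$ along an axis through the center of the cube. It is at most $-2\eps$.
\end{proof}

Section~\ref{sec:blend} introduces smooth maxima. Section~\ref{sec:apx} defines the subproblems and solves them directly, and Section~\ref{sec:together} proves Theorem~\ref{thm:main}. The geometric counting lemma is proved in Section~\ref{sec:count}, and Theorem~\ref{thm:bits} in Section~\ref{sec:bits}. We may assume that $\eps$ is below a threshold depending on $d$, and it suffices to achieve error $O(\eps)$. We put $n=d-1$, write $a\lesssim b$ for $a=O(b)$, and write $a\approx b$ if also $b\lesssim a$.

\section{Blending and Smooth Maxima}\label{sec:blend}

Let $\mu(\tau)=\exp(-1/(1-\tau^2))$ for $|\tau|<1$, and $\mu(\tau)=0$ otherwise. For a small constant $c>0$, put $\vartheta(\tau)=\sqrt{\tau^2+c\mu(\tau)}$. This function is even and $C^\infty$, and it equals $|\tau|$ for $|\tau|\ge1$. It is also convex. Indeed, for $y=\tau^2<1$, differentiation gives
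\[
 \vartheta^3\vartheta''=\frac{c\mu}{(1-y)^4}\Big[(1-y)(1-2y)+y^3+y^4+c\mu\,(3y^2-y-1)\Big].
\]
The polynomial $(1-y)(1-2y)+y^3+y^4$ is positive on $[0,1]$, because $(1-y)(2y-1)\le1/8\le y^3$ for $y\ge1/2$. So the bracket is positive for small $c$.

Define the \emph{smooth maximum} of width $\omega>0$ by $S_\omega(a)=a$ and
\[
 S_\omega(a,b)=\frac{a+b}2+\frac\omega2\,\vartheta\Big(\frac{a-b}\omega\Big),\qquad
 S_\omega(a_1,\dots,a_k)=S_\omega\big(S_\omega(a_1,\dots,a_{k-1}),a_k\big).
\]
Every list of arguments has a fixed order, which its sublists inherit. A nonempty set of arguments is \emph{decisive} if each of them is at least $3\omega$ above each remaining argument.

\begin{lemma}\label{lem:smax}
Let $M=\max_i a_i$.
\begin{description}
\item[$(i)$] $S_\omega$ is $C^\infty$, convex, and nondecreasing, and $M\le S_\omega\le M+\omega$. Deleting an argument does not increase its value.
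\item[$(ii)$] Arguments outside a decisive set may be lowered or deleted without changing the value. This remains true after a small perturbation of all arguments.
\item[$(iii)$] If at most $K$ arguments exceed $M-3K\omega$, some subset of these is decisive.
\item[$(iv)$] Suppose that $k$ convex functions have, at $x$, Hessian norms at most $H$ and gradients within $G$ of one another. At $x$, their smooth maximum has gradient in the convex hull of theirs, and Hessian norm at most $H+O(kG^2/\omega)$.
\end{description}
\end{lemma}

\begin{proof}
We have $\vartheta\ge|\tau|$ and $|\vartheta'|\le1$, and $S_\omega(a,b)=\max(a,b)$ when $|a-b|\ge\omega$. Part (i) follows by induction, using $S_\omega(M+\omega,M)=M+\omega$. For (ii), a gap of $2\omega$ suffices. By (i), the first decisive argument is then at least $\omega$ above the running value and so replaces it, and later nondecisive arguments have no effect. For (iii), sort the arguments in decreasing order and cut at the first gap of length at least $3\omega$, if there is one. For (iv), each binary step takes a convex combination of gradients and of Hessians, and adds $(\vartheta''/2\omega)\,vv^{\intercal}$ to the Hessian, where $|v|\le G$.
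\end{proof}

By a \emph{formula} we mean an expression built from affine functions by nested smooth maxima. Its value, gradient, and Hessian can be computed in time linear in its length.

\section{Approximating the Distance within a Cap of Directions}\label{sec:apx}

We work with convex functions. Let $h$ be the support function of $\Omega$, so that $0\le h\le1$ on the unit sphere. For a nonempty closed set $U$ of unit vectors, define
\[
 \ell_u(x)=u\cdot x-h(u),\qquad f_U(x)=\max_{u\in U}\ell_u(x).
\]
When $U$ is the whole sphere, $f=f_U$ is the signed distance to $\partial\Omega$, and $f=-d_\Omega$ on $\Omega$. A direction $u\in U$ is \emph{$\gamma$-tight} at $x$ if $f_U(x)-\ell_u(x)\le\gamma$.

\subsection{Slopes and Local Norms}

For a convex function $\psi:\RE^d\to\RE$ and $\eta>0$, the \emph{$\eta$-subdifferential} is
\[
 \partial_\eta\psi(x)=\{p:\psi(z)\ge\psi(x)+p\cdot(z-x)-\eta\text{ for all }z\}.
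\]
We use the following standard facts~\cite[Chapter XI]{HUL93}. This set is compact and convex, and its support function at $y$ is $\inf_{\tau>0}(\psi(x+\tau y)-\psi(x)+\eta)/\tau$. For $p\in\partial\psi(x)$ and $A\ge1$, and omitting $x$,
\begin{gather}
 \partial_\eta\psi\subseteq\partial_{A\eta}\psi\subseteq p+A(\partial_\eta\psi-p),\label{eq:scale}\\
 \partial_{\eta/2}\psi_1+\partial_{\eta/2}\psi_2\subseteq\partial_\eta(\psi_1+\psi_2)\subseteq\partial_\eta\psi_1+\partial_\eta\psi_2.\label{eq:sum}
\end{gather}
Let $w_x(y)=\max\{(p-p')\cdot y:p,p'\in\partial_\eta\psi(x)\}$ be the \emph{width}, which is a seminorm in $y$. By \eqref{eq:scale} and \eqref{eq:sum}, the width for $\psi_1+\psi_2$ is within a factor of $2$ of the sum of the two widths. Let $D_y\psi(x)=\psi(x+y)+\psi(x-y)-2\psi(x)$.

The set $\{y:w_x(y)\le\eta\}$ plays the role of a Macbeath region, and part (ii) below is its expansion-containment property.

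\begin{lemma}\label{lem:width}
$(i)$ We have $w_x(y)\le D_y\psi(x)+2\eta$. Conversely, if $w_x(y)\le\eta$, then $0\le\psi(x+y)-\psi(x)-p\cdot y\le\eta$ for $p\in\partial\psi(x)$, and hence $D_y\psi(x)\le2\eta$.

$(ii)$ If $w_x(x'-x)\le\eta/16$, then $w_x/8\le w_{x'}\le8w_x$.
\end{lemma}

\begin{proof}
For the first inequality, take $\tau=1$ in the support function at $\pm y$. Next let $\gamma(y)=\psi(x+y)-\psi(x)-p\cdot y\ge0$. If $w_x(y)<\eta$, then $(\gamma(\tau y)+\eta)/\tau<\eta$ for some $\tau$. Necessarily $\tau>1$, so $\gamma(y)\le\gamma(\tau y)/\tau<\eta$. The case of equality follows by continuity.

If $w_x(x'-x)\le\eta/2$ and $w_x(y)\le\eta/2$, part (i) gives $D_y\psi(x')\le2\eta$ and then $w_{x'}(y)\le4\eta$. Thus $w_{x'}\le8w_x$. Under the hypothesis of (ii), this gives $w_{x'}(x-x')\le\eta/2$, so we may exchange $x$ and $x'$.
\end{proof}

The next lemma produces a smooth function whose Hessian represents the width. Here $\psi^*$ is the convex conjugate.

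\begin{lemma}\label{lem:laplace}
Suppose that $\psi(x)/|x|\to\infty$ as $|x|\to\infty$, and let
\[
 F(x)=\eta\log\int_{\RE^d}\exp\big((p\cdot x-\psi^*(p))/\eta\big)\,dp.
\]
Then $F$ is $C^\infty$ and strictly convex. With $P=\partial_\eta\psi(x)$, for all $y$ and all $p\in P$,
\[
 F(x)=\psi(x)+\eta\log\vol P+O(\eta),\qquad
 |(\nabla F(x)-p)\cdot y|\lesssim w_x(y),\qquad
 \nabla^2F(x)[y,y]\approx\frac{w_x(y)^2}\eta.
\]
\end{lemma}

\begin{proof}
The function $G(p)=(\psi(x)+\psi^*(p)-p\cdot x)/\eta$ is finite, convex, superlinear, and nonnegative. It vanishes at some $p_0$, and $P=\{G\le1\}$. The gradient of $F$ is the mean of the density proportional to $e^{-G}$, and the Hessian is its covariance divided by $\eta$. By \eqref{eq:scale}, for $j=0,1,2$,
\[
 \int e^{-G}|(p-p_0)\cdot y|^j\,dp\le\sum_{k\ge1}e^{1-k}k^{d+j}\vol(P)\,w_x(y)^j\lesssim\vol(P)\,w_x(y)^j.
\]
Also $\int e^{-G}\ge\vol(P)/e$. This proves everything but the lower bound on the variance. For any number $a$, some $p_1\in P$ has $|p_1\cdot y-a|\ge w_x(y)/2$. Then $|p\cdot y-a|\ge w_x(y)/4$ on $p_1+(P-p_1)/4$, a set of probability bounded below by a constant.
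\end{proof}

Following H\"ormander~\cite{Hor83}, call a family of norms $\|\cdot\|_x$ \emph{slowly varying} if $\|\cdot\|_x$ and $\|\cdot\|_{x'}$ are within a factor of $8$ whenever $\|x'-x\|_x\le1/16$. Let $E(x,r)=\{z:\|z-x\|_x\le r\}$. For a constant $r\le1/200$, an \emph{$r$-net} of a compact set $Y$ is a maximal subset in which $\|y-y'\|_y>r$ for all distinct $y,y'$. It has three properties:
\begin{description}
\item[(N1)] The balls $E(y,8r)$ about the net points cover $Y$.
\item[(N2)] Every ball $E(x,1/16)$ contains $O(1)$ net points.
\item[(N3)] For a measurable set $Z$, the number of net points with $E(y,r)\subseteq Z$ is $O\big(\int_Z dx/\vol E(x,1)\big)$.
\end{description}
The first follows from maximality. The second holds since these net points are $(r/8)$-separated in $\|\cdot\|_x$. For the third, each ball $E(y,r)$ contributes at least a constant to the integral, and the balls have bounded overlap by (N2).

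\subsection{Instances and Normal Lines}

For a unit vector $e$, let $\pi_e$ be the projection onto $e^\perp$. For $0<r\le4$, define
\[
 |y|_{e,r}^2=(e\cdot y)^2+|\pi_ey|^2/r^2.
\]
Note that $|y|\le4|y|_{e,r}$, and that $|y|_{e',r}\approx|y|_{e,r}$ when $|e-e'|=O(r)$.

An \emph{instance} consists of a unit vector $e$, a radius $\theta\in[\sqrt\eps,2]$, a set $U$ of directions within distance $\theta$ of $e$, and a nonempty family of at most $t$ closed cubes from a grid of side $\theta$ in $e^\perp$. Each cube meets $\pi_e\BB(2)$. The \emph{domain} $X$ is the set of points of $\BB(2)$ that project into the cubes. Let $X^+$ be the set of points of $\BB(8)$ that project to within $\theta$ of the cubes, and let $\Delta\in[\theta,4]$ be an upper bound on the diameter of $\pi_eX$. We put
\[
 \rho=\theta^2/\eps,\qquad N=t\rho^{n/2}.
\]
We call $N$ the \emph{budget}, and any $\Lambda\ge\log_2(2\Delta^2/\eps)$ a \emph{height} of the instance. There are $2^{O(\Lambda)}$ cubes, so binary search on successive coordinates tests whether $x\in X$, and finds a cube for $x$, in $O(\Lambda)$ time.

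A \emph{solution} of quality $\kappa$ is a function $g:X\to\RE$ and a data structure such that:
\begin{description}
\item[(S1)] $|g-f_U|\le\kappa\eps$ on $X$.
\item[(S2)] In the interior of $X$, $g$ is $C^\infty$, $|\nabla g|\le\kappa$, and $0\preceq\nabla^2g\preceq(\kappa/\eps)I$.
\item[(S3)] Given $x\in X$, the structure returns a formula with value $g(x)$ at $x$. If $x$ is interior, the formula agrees with $g$ near $x$.
\end{description}
The \emph{root} instance has all directions, $\theta=2$, $X=\BB(2)$, $\Delta=4$, and $t=O(1)$. Its budget is $O(1/\eps^{n/2})$.

Every affine function below $f_U$ has its slope $p$ in $\conv U$, where
\begin{equation}\label{eq:cap}
 |p|\le1,\qquad|\pi_ep|\le\theta,\qquad1-\theta^2/2\le e\cdot p\le1.
\end{equation}
We will use the quadratic $q(x)=|x-x_0|_{e,\Delta}^2$, for a fixed $x_0\in X$. It is $O(1)$ on $X^+$. The set $\partial_\eta(\eta q)(x)$ is an ellipsoid centered at $\eta\nabla q(x)$, with width $4\eta|y|_{e,\Delta}$.

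The next lemma is a local form of Dudley's construction. Let $\mathcal P$ be the set of pairs $(p,\nu)$ such that $\nu\in U$, $f_U(p)=\ell_\nu(p)=10$, $|p|\le27$, and $\pi_ep$ is within $20\theta$ of a cube.

\begin{lemma}\label{lem:lines}
Let $0<r\le2\theta$.
\begin{description}
\item[$(i)$] There is a set $\mathcal L_r\subseteq\mathcal P$ of $O(t(\theta/r)^n)$ pairs such that every pair of $\mathcal P$ is within $r$ of one of them, in both components.
\item[$(ii)$] If $u$ is $r^2$-tight at $x\in X^+$, there is a pair $(x+\lambda u,\nu)\in\mathcal P$ with $1\le\lambda\le19$ and $|\nu-u|\le2r$. Hence some $(p,\nu)\in\mathcal L_r$ has $|\nu-u|\le3r$ and $x=p-\lambda\nu+O(r)$.
\end{description}
\end{lemma}

\begin{proof}
For $(p,\nu)\in\mathcal P$, the vector $\nu$ is an outer normal of $C=\{f_U\le10\}$ at $p$. So $z=p+\nu$ lies on the boundary of $C+\BB(1)$. For two pairs we have $(p-p')\cdot(\nu-\nu')\ge0$, and thus $|p-p'|^2+|\nu-\nu'|^2\le|z-z'|^2$.

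If two pairs are near the same cube, then $|\pi_e(p-p')|=O(\theta)$. Also $|e\cdot(p-p')|=O(\theta)$, because $f_U(p)=f_U(p')$ and $f_U(x)-e\cdot x$ is $\theta$-Lipschitz. Hence the points $z$ lie on a convex surface within $O(t)$ balls of radius $O(\theta)$. A maximal $r$-separated subset of them has size $O(t(\theta/r)^n)$, which proves (i).

For (ii), note that $|\ell_u(x)|\le9$ and $|f_U(x)|\le9$. So $f_U(x+\lambda u)=10$ for some $\lambda\in[1,19]$. Let $\nu$ be $0$-tight at that point. Then
\[
 10-\lambda\,\nu\cdot u=\ell_\nu(x)\le f_U(x)\le\ell_u(x)+r^2\le10-\lambda+r^2,
\]
which gives $|\nu-u|^2\le2r^2$.
\end{proof}

\begin{lemma}[Scanning]\label{lem:scan}
There are $O(N)$ functions $\ell_\nu$, $\nu\in U$, whose maximum is within $O(\eps)$ of $f_U$ on $X^+$. If $N\theta^2\le1$, their smooth maximum of width $\eps$ is a solution of quality $O(1)$, with storage and query time $O(N)$.
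\end{lemma}

\begin{proof}
Use $\mathcal L_r$ with $r=\sqrt\eps$. Let $u$ be $0$-tight at $x$, and take $(p,\nu)$ from Lemma~\ref{lem:lines}(ii). Since $\ell_u(p)\le\ell_\nu(p)$,
\[
 \ell_u(x)-\ell_\nu(x)\le(u-\nu)\cdot(x-p)=\lambda(1-u\cdot\nu)+O(r^2)=O(\eps).
\]
By Lemma~\ref{lem:smax}(iv), the Hessian has norm $O(N\theta^2/\eps)$.
\end{proof}

\subsection{Approximation through Covering}

For $\eps\le\eta\le\theta^2$, let $w_x$ be the width of $\partial_\eta f_U(x)$, and define
\[
 \|y\|_{x,\eta}=w_x(y)/\eta+|y|_{e,\theta}.
\]
These norms are slowly varying by Lemma~\ref{lem:width}. By \eqref{eq:scale} and \eqref{eq:cap}, for $A\ge1$,
\begin{equation}\label{eq:levels}
 \|y\|_{x,A\eta}\le\|y\|_{x,\eta}\le A\|y\|_{x,A\eta},\qquad
 |y|_{e,\theta}\le\|y\|_{x,\eta}\le4(\theta^2/\eta)|y|_{e,\theta}.
\end{equation}
Tightness is stable in these norms:
\begin{equation}\label{eq:stable}
 \text{if $u$ is $\gamma$-tight at $x'$ and $\|x-x'\|_{x',\eta}\le1$, then $u$ is $(2\gamma+2\eta)$-tight at $x$.}
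\end{equation}
This is because $f_U-\ell_u$ is nonnegative and its second difference $D_{x-x'}$ at $x'$ is at most $2\eta$.

Let $r=1/(20000d)$, and take an $r$-net of $X$ for $\|\cdot\|_{x,\eta}$. For each net point $y$, choose a parallelepiped $P$ with
\begin{equation}\label{eq:cell}
 E(y,8r)\subseteq P\subseteq E(y,10dr).
\end{equation}
An Auerbach basis gives one between $E(y,9r)$ and $E(y,9dr)$, so there is room for rounding. These are the \emph{cells of level $\eta$}. They cover $X$ and lie in $X^+$. Any two points of a cell satisfy $\|x-x'\|_{x',\eta}\le1$.

The following lemma is the source of all our savings. We defer its proof to Section~\ref{sec:count}.

\begin{lemma}[Counting]\label{lem:count}
Let $\bar\rho=\theta^2/\eta$.
\begin{description}
\item[$(i)$] There are $O\big(\Lambda\bar\rho^{\,n/2}(\sqrt t+t/\sqrt{\bar\rho})\big)$ cells of level $\eta$.
\item[$(ii)$] Let $\alpha\ge8\sqrt\eta$. The number of these cells throughout which three directions at pairwise distance at least $\alpha$ are $4\eta$-tight is $O\big(\Lambda t\bar\rho^{\,n/2}\sqrt\eta/\alpha\big)$.
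\end{description}
\end{lemma}

To locate a point among the cells of level $\delta$, we build the levels $\delta,2\delta,4\delta,\dots$ that do not exceed $\theta^2$. Each cell points to the cells of the next finer level that meet it. By \eqref{eq:levels} and slow variation, the net points of those cells lie in a finer-level ball of radius $660dr<1/16$. So there are $O(1)$ of them, by (N2). At the top level, $\|\cdot\|_{x,\eta}\approx|\cdot|_{e,\theta}$, and so each cube has a list of $O(1)$ cells covering its part of $X$. Descending from there finds a level-$\delta$ cell containing $x\in X$ in $O(\Lambda)$ time. This \emph{hierarchy} has size $O(\Lambda)$ times the bound of Lemma~\ref{lem:count}(i) for $\eta=\delta$.

To \emph{refine} a cell of level $\delta$, we cut it into $M^d$ congruent \emph{boxes}, where $M=\lceil18000\Lambda\delta/\eps\rceil$. Each box has diameter at most $1/M$ in $\|\cdot\|_{x,\delta}$, for every $x$ in the cell. Binary search finds a box containing a given point in $O(\Lambda)$ time.

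\subsection{Approximation through Tangent Planes}

We next give a convex approximation that has constant complexity in each box. The idea is to make the function strictly convex at its own local scale, so that only nearby tangent planes compete.

\begin{lemma}\label{lem:patch}
Let $\eps\le\delta\le\theta^2$. Let $b:\RE^d\to\RE$ be convex with $b\le f_U$, and let $Y\subseteq X$ be a nonempty compact set on which $b\ge f_U-\delta$. There is a smooth maximum $\beta$ of affine functions such that:
\begin{description}
\item[$(i)$] $\beta\le b+O(\eps)$ on $X$.
\item[$(ii)$] On $Y$, we have $\beta\ge b-O(\eps)$, $|\nabla\beta|=O(1)$, and $\|\nabla^2\beta\|=O(1/\eps)$.
\item[$(iii)$] Each box of a refined level-$\delta$ cell has a list of $O(1)$ of the affine functions, whose smooth maximum agrees with $\beta$ near every point of $Y$ in that box.
\end{description}
\end{lemma}

\begin{proof}
Put $\eta=\eps/\Lambda$. Since $b\le f_U$, the function $b$ is $1$-Lipschitz. Its Moreau envelope $b^\eps(x)=\min_z\big(b(z)+|x-z|^2/(2\eps)\big)$ is convex and satisfies $b-\eps/2\le b^\eps\le b$ and $D_yb^\eps\le|y|^2/\eps$. Let $\psi=b^\eps+\eta q$. Let $w_x$ now denote the width of $\partial_\eta\psi(x)$, and let $\|y\|'_x=w_x(y)/\eta$. These norms are slowly varying.

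By \eqref{eq:sum} and \eqref{eq:cap}, the volume of $\partial_\eta\psi(x)$ lies between constant multiples of $\eta^d/\Delta^n$ and $\theta^{n+2}$. The logarithm of their ratio is $O(\Lambda)$. Apply Lemma~\ref{lem:laplace} to $\psi$, and let $B=F-\eta\log(\eta^d/\Delta^n)$. Then
\[
 |B-b|=O(\eps)\text{ on }X,\qquad\nabla^2B(x)[y,y]\approx\eta(\|y\|'_x)^2.
\]
Since $D_y\psi\lesssim|y|^2/\eps$, applying Lemma~\ref{lem:width}(i) to vectors of length $\sqrt{\eta\eps}$ gives $w_x(y)\lesssim\sqrt{\eta/\eps}\,|y|$. Hence $\|\nabla^2B\|=O(1/\eps)$, and $|\nabla B|=O(1)$ on $X$.

Let $T_y$ be the tangent plane of $B$ at $y$. If $\|x-y\|'_y\le1/16$, integrating along the segment gives
\begin{equation}\label{eq:bregman}
 B(x)-T_y(x)\approx\eta(\|x-y\|'_y)^2,\qquad|\nabla B(x)-\nabla B(y)|\lesssim\sqrt{\eta/\eps}.
\end{equation}
The second bound uses $|Hv|^2\le\|H\|\,H[v,v]$ for $H\succeq0$. Put $r_0=1/2000$. By \eqref{eq:bregman} and convexity, there is $\gamma\approx\eta$ such that $B(x)-T_y(x)\ge\gamma$ whenever $\|x-y\|'_y\ge r_0$.

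Take a net of $Y$ for $\|\cdot\|'$, with a constant radius so small that each $x\in Y$ has a net point $y$ with $B(x)-T_y(x)\le\gamma/4$. Let $K_0$ be the constant of (N2) for this net. For each net point choose any affine function $\widetilde T_y$ with
\begin{equation}\label{eq:round}
 |\widetilde T_y-T_y|\le\gamma/8\text{ on }X,\qquad|\nabla\widetilde T_y-\nabla T_y|\le\sqrt{\eta/\eps}.
\end{equation}
Let $\beta$ be the smooth maximum of the $\widetilde T_y$, with width $\omega=\gamma/(6K_0)$. Part (i) follows from $T_y\le B$.

At $x\in Y$, the largest argument is at least $B(x)-3\gamma/8$. Those with $\|x-y\|'_y\ge r_0$ are at most $B(x)-7\gamma/8$, and at most $K_0$ others remain. By Lemma~\ref{lem:smax}(iii), some subset of the latter is decisive. Their gradients are within $O(\sqrt{\eta/\eps})$ of each other, so $\|\nabla^2\beta(x)\|\lesssim(\eta/\eps)/\omega\lesssim1/\eps$. This proves (ii).

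For (iii), let $x_1\in Y$ lie in the box. If $\|v\|_{x_1,\delta}\le1$, then
\[
 D_v\psi(x_1)\le D_vf_U(x_1)+2\delta+\eps+2\eta\le7\delta.
\]
Thus $\|\cdot\|'_{x_1}\le9(\delta/\eta)\|\cdot\|_{x_1,\delta}$, and the box has diameter at most $r_0$ in $\|\cdot\|'_{x_1}$. List every net point $y$ with $\|x-y\|'_y<r_0$ for some $x$ in the box. By slow variation, $\|y-x_1\|'_{x_1}\le65r_0<1/16$, so there are $O(1)$ of them. The list contains a decisive set at each point of $Y$ in the box. Boxes disjoint from $Y$ receive empty lists.
\end{proof}

Taking $b=f_U$, $Y=X$, and $\delta=\eps$, and refining every cell, we obtain the following from Lemma~\ref{lem:count}(i).

\begin{lemma}[Direct solution]\label{lem:direct}
An instance with $t\ge\rho$ has a solution of quality $O(1)$, with query time $O(\Lambda)$ and storage $O(\Lambda^{d+1}N/\sqrt\rho)$.
\end{lemma}

\section{Putting it Together}\label{sec:together}

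\subsection{Splitting an Instance}

Consider an instance of height $\Lambda$ for which $\theta'=\sqrt\eps\,\Lambda^{8d}$ is at most $\theta$. Take the points $e'=k/|k|$, where $k\in\mathbb Z^d$ and $\|k\|_\infty=\lceil\sqrt d/\theta'\rceil$. Every unit vector is within $\theta'$ of one of them, and a ball of radius $O(\theta')$ contains $O(1)$ of them. For each $e'$, put
\[
 W=\{u\in U:|u-e'|\le\theta'\},\qquad Y_W=\{x\in X:f_W(x)\ge f_U(x)-\theta'^2\}.
\]
If these sets are nonempty, we create a \emph{child} instance with center $e'$, radius $\theta'$, and directions $W$. Its cubes are those of any grid of side $\theta'$ in $e'^\perp$ that meet $\pi_{e'}Y_W$. Its domain $X_W$ contains $Y_W$, and $f_U=\max_Wf_W$ on $X$.

Fix a constant $K$ exceeding twice the number of centers in any ball of radius $2\theta'$. If one direction is chosen from each of $K$ children, then three of them are at pairwise distance at least $\theta'$. Otherwise two balls of radius $2\theta'$ would contain all $K$ centers.

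\begin{lemma}\label{lem:children}
The parameters of the children can be chosen so that their budgets sum to $O(N)$ and $\Delta_W=O(\Delta)$. For children of the root, we may also take $\Delta_W=O(t_W\theta')$.
\end{lemma}

\begin{proof}
Let $m_W$ count the pairs $(p,\nu)\in\mathcal L_{\theta'}$ with $|\nu-e'|\le4\theta'$. By Lemma~\ref{lem:lines}(ii), each point of $\pi_{e'}Y_W$ is within $O(\theta')$ of $\pi_{e'}p$ for such a pair. So we may take $t_W$ to be a constant multiple of $m_W$. Each pair is counted $O(1)$ times, and hence $\sum_Wt_W\lesssim t(\theta/\theta')^n$. This is the bound on the budgets. Also, $\Delta_W\le\Delta+O(\theta)$ is admissible, because $|e-e'|\le2\theta$.

For the root, $\mathcal P$ consists of all boundary points of $\Omega+\BB(10)$, paired with their normals. The Gauss map of this body is a continuous surjection from a compact set, and its fibers are convex. Therefore the set $Z$ of boundary points whose normals are within $3\theta'$ of $e'$ is connected. It is covered by $m_W$ balls of radius $\theta'$, so its diameter is at most $2m_W\theta'$. By Lemma~\ref{lem:lines}(ii), $\pi_{e'}Y_W$ lies within $O(\theta')$ of $\pi_{e'}Z$.
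\end{proof}

\begin{lemma}[Reduction]\label{lem:reduce}
Suppose that all children have solutions of constant quality and query time at most $Q$, and that $\Lambda$ exceeds a suitable constant. Then the instance has a solution of constant quality, with query time $O(\Lambda+Q)$ and additional storage $O(N/\Lambda)$.
\end{lemma}

\begin{proof}
Let $g_W$ be the children's solutions, and put $\delta=\eps\Lambda^6$. Let $b(x)$ be the average of the $K$ largest values $f_W(x)$. This is a maximum of averages of convex functions, so it is convex, and $b\le f_U$. Let $Y=\{x\in X:b(x)\ge f_U(x)-\delta/K\}$, and take $\beta$ from Lemma~\ref{lem:patch}. If there are fewer than $K$ children or $Y$ is empty, omit $\beta$ from what follows.

Let $\kappa$ bound the quality of the children and the constants of Lemma~\ref{lem:patch}. Put $\Gamma=2\kappa+3K$ and $A=2\Gamma+2\kappa+5$, and define
\[
 g(x)=S_\eps\big(\beta(x)+A\eps,\ (g_W(x))_{W:\,x\in X_W}\big).
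\]
A child attaining $f_U(x)$ has $x\in X_W$. So the largest argument is at least $f_U(x)-\kappa\eps$, and (S1) follows.

\emph{Decisive sets.} Call a child \emph{near} at $x$ if $f_W(x)\ge f_U(x)-\Gamma\eps$. There are two cases.

\begin{description}
\item[(a)] At least $K$ children have $f_W(x)\ge f_U(x)-(2\Gamma+2)\eps$. Then $x\in Y$ and $\beta(x)+A\eps\ge f_U(x)+(\kappa+3)\eps$. So this argument alone is decisive.
\item[(b)] Otherwise, fewer than $K$ children are near. The arguments of the other children are at least $3K\eps$ below the largest argument. By Lemma~\ref{lem:smax}(iii), there is a decisive set consisting of near children and possibly $\beta+A\eps$. If it includes the latter, then $b(x)\ge f_U(x)-(A+\Gamma+\kappa)\eps$, so $x\in Y$.
\end{description}

Suppose that $x$ is interior to $X$. If $f_W(x)>f_U(x)-\theta'^2$, then $x$ is interior to $X_W$, and $g_W$ is smooth near $x$. In a neighborhood of $x$, every other child is either absent from the list or far below the decisive set. Thus $g$ agrees near $x$ with the smooth maximum of the decisive set, which has at most $K$ members. Lemma~\ref{lem:smax} gives (S2).

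\emph{Data structure.} Build the hierarchy down to level $\delta$. Call a cell \emph{crowded} if at least $K$ children satisfy $f_W\ge f_U-\delta$ somewhere in the cell. Every cell meeting $Y$ is crowded. An uncrowded cell stores its list of fewer than $K$ such children.

A crowded cell is refined. Each box stores its list for $\beta$, together with the children that are near somewhere in the box, provided there are fewer than $K$ of them. If there are more, we store no children. To justify this, note that the box has diameter at most $1$ in $\|\cdot\|_{x',\eps}$ for each of its points $x'$, by \eqref{eq:levels}. So by \eqref{eq:stable}, case (a) holds at all its points in $X$.

A query locates its cell and, if necessary, its box. It queries the listed children whose domains contain $x$, and combines their formulas with the listed part of $\beta$, raised by $A\eps$. A decisive set is present with its correct formulas. All other arguments have only been lowered or deleted, so Lemma~\ref{lem:smax}(ii) gives (S3). The time is $O(\Lambda+KQ)$.

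\emph{Storage.} Since $t(\theta^2/\delta)^{n/2}=N\Lambda^{-3n}$, the hierarchy and its lists have size $O(N\Lambda^{2-3n})=O(N/\Lambda)$. In a crowded cell, \eqref{eq:stable} shows that directions from $K$ children are $4\delta$-tight throughout. Three of them are at pairwise distance at least $\theta'$. By Lemma~\ref{lem:count}(ii), the number of crowded cells is
\[
 O\big(\Lambda\cdot N\Lambda^{-3n}\cdot\Lambda^{3-8d}\big)=O(N\Lambda^{1-8d}).
\]
Each has $O(\Lambda^{7d})$ boxes, for a total of $O(N\Lambda^{1-d})=O(N/\Lambda)$. The cubes of the instance and of its children also number $O(N/\Lambda)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Split the root, using height $\Lambda_1=\lceil\log_2(32/\eps)\rceil$. Its children have radius $\theta_1=\sqrt{\eps\rho_1}$, where $\rho_1=\Lambda_1^{16d}$. Call a child \emph{large} if $t\ge\rho_1$, and \emph{small} otherwise. Every child has height $O(\Lambda_1)$. So Lemma~\ref{lem:direct} solves a large child in time $O(\Lambda_1)$, with storage $O(1/\Lambda_1)$ times its budget.

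By Lemma~\ref{lem:children}, a small child has $\Delta^2/\eps=O(\rho_1^3)$. The small children thus share an integer height $\Lambda_2=\Theta(\log\Lambda_1)$. Split each of them. The grandchildren have radius $\theta_2=\sqrt{\eps\rho_2}$, where $\rho_2=\Lambda_2^{16d}$, and they have height $O(\Lambda_2)$. Call a grandchild large if $t\ge\rho_2$. Lemma~\ref{lem:direct} solves it in time $O(\Lambda_2)$, with storage $O(1/\Lambda_2)$ times its budget.

A small grandchild has budget at most $\rho_2^{1+n/2}$, which is polynomial in $\log\log(1/\eps)$. Lemma~\ref{lem:scan} solves it within its budget, in time $O(\Lambda_1)$.

Apply Lemma~\ref{lem:reduce} to each small child and then to the root. The budgets in each generation sum to $O(1/\eps^{n/2})$. We obtain a solution $g$ on $\BB(2)$ of constant quality, with storage $O(1/\eps^{n/2})$ and query time $O(\log(1/\eps))$.

Finally, $g_1=g+\eps|x|^2$ is strictly convex in the interior of $\BB(2)$, and $|g_1-f|\le\kappa\eps$ for a constant $\kappa$. For $|x|\le1$ and a unit vector $v$, convexity gives
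\[
 \nabla g_1(x)\cdot v\le2\big(g_1(x+v/2)-g_1(x)\big)\le1+4\kappa\eps.
\]
For a suitable constant $C$, the function $\adm=C\eps-g_1/(1+4\kappa\eps)$ therefore has gradient norm at most $1$, and lies between $-f$ and $-f+O(\eps)$ on $\BB(1)$. Scaling $\eps$ by a constant completes the proof. \qed

\section{Covering Derivations}\label{sec:count}

We now prove Lemma~\ref{lem:count}. We express the number of cells as an integral, and estimate it separately according to how far the approximate slopes reach into the unit ball.

Let $w=w_x$ be the width of $\partial_\eta f_U(x)$. Apply Lemma~\ref{lem:laplace} to $\psi=f_U+\eta q$, and let $H=\nabla^2F$. Then
\begin{equation}\label{eq:H}
 H[y,y]\approx w(y)^2/\eta+\eta|y|_{e,\Delta}^2.
\end{equation}
Let $J$ be the matrix of $|\cdot|_{e,\theta}^2$, so that $(H+\eta J)[y,y]\approx\eta\|y\|_{x,\eta}^2$. By (N3) and the Cauchy--Schwarz inequality, if measurable sets $Z_s$ cover $Z\subseteq X^+$ up to a null set, the number of cells contained in $Z$ is
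\begin{equation}\label{eq:CS}
 \lesssim\ \eta^{-d/2}\sum_s\Big(\vol(Z_s)\int_{Z_s}\det(H+\eta J)\,dx\Big)^{1/2}.
\end{equation}

At almost every $x$, the gradient $u=\nabla f_U(x)$ exists and is a $0$-tight direction. Put
\[
 \sigma=w(u)=\max\{1-p\cdot u:p\in\partial_\eta f_U(x)\}\le\min(2,2\theta^2).
\]
For $s=\eta,2\eta,4\eta,\dots$, let $Z_s$ be the set of points of $Z$ with $s\le\max(\sigma,\eta)<2s$. Only $O(\Lambda)$ of these sets are nonempty.

\subsection{Counting All Cells}

Take $Z=X^+$ and $x\in Z_s$. The set $\partial_\eta f_U(x)$ lies in the cap of $\BB(1)$ of depth $2s$ at $u$. Hence $w(y)\lesssim s|y|_{u,\sqrt s}$. Also
\[
 |\nabla q(x)\cdot y|\lesssim|y|_{e,\Delta}\le|y|_{e,\theta}\lesssim|y|_{u,\theta}\lesssim|y|_{u,\sqrt s}.
\]
Since $\nabla\psi=u+\eta\nabla q$, Lemma~\ref{lem:laplace} yields
\begin{equation}\label{eq:grad}
 |(\nabla F(x)-u)\cdot y|\lesssim s|y|_{u,\sqrt s}.
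\end{equation}
Thus $\nabla F(x)$ is within $O(s)$ of the unit sphere and within $O(\theta)$ of $e$. As $\nabla F$ is injective,
\begin{equation}\label{eq:dual}
 \int_{Z_s}\det H\,dx=\vol\nabla F(Z_s)\lesssim\theta^ns.
\end{equation}

Assign each $x\in Z_s$ to the first pair $(p,\nu)\in\mathcal L_{\sqrt s}$ that satisfies the conclusion of Lemma~\ref{lem:lines}(ii). There are $O(t\theta^ns^{-n/2})$ pairs. Fix one, and let $T$ be the linear map that fixes $\nu$ and scales $\nu^\perp$ by $\sqrt s$. Its determinant is $s^{n/2}$. Define
\[
 x=p+T\hat x,\qquad\hat F(\hat x)=\big(F(x)-\nu\cdot x\big)/s,\qquad\hat H=\nabla^2\hat F=THT/s.
\]
Let $\hat Z$ be the set assigned to this pair, in the new coordinates. On $\hat Z$, the point $\hat x$ is bounded by Lemma~\ref{lem:lines}(ii). The gradient $\nabla\hat F$ is bounded by \eqref{eq:grad} and $|u-\nu|\le3\sqrt s$. Since $\hat F$ is convex, Minty's map $\hat x\mapsto\hat x+\nabla\hat F(\hat x)$ is injective. Its image is bounded, so
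\begin{equation}\label{eq:minty}
 \int_{\hat Z}\det(I+\hat H)\,d\hat x\lesssim1.
\end{equation}

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\hat H$. The vector $T^{-1}u$ is bounded, and \eqref{eq:H} gives $H[u,u]\gtrsim\sigma^2/\eta+\eta\gtrsim s^2/\eta$. Hence $\lambda_1\gtrsim s/\eta$, and \eqref{eq:minty} gives $\vol\hat Z\lesssim\eta/s$. Summing over the pairs,
\begin{equation}\label{eq:primal}
 \vol Z_s\lesssim t\theta^n\eta/s.
\end{equation}

It remains to account for $J$. We have $J[y,y]\lesssim(\nu\cdot y)^2+|\pi_\nu y|^2/\theta^2$, and $\eta|y|^2\lesssim H[y,y]$ by \eqref{eq:H}. So $T(H+\eta J)T/s$ is at most a constant multiple of $\hat H+I/\bar\rho$. Since $\bar\rho\ge1$,
\[
 \det(\hat H+I/\bar\rho)\le\det\hat H+\det(I+\hat H)/\bar\rho.
\]
The change of variables multiplies these integrals by $s^{1+n/2}$. Summing over the pairs, and using \eqref{eq:dual} and \eqref{eq:minty},
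\begin{equation}\label{eq:det}
 \int_{Z_s}\det(H+\eta J)\,dx\lesssim\theta^ns\,(1+t/\bar\rho).
\end{equation}
By \eqref{eq:primal} and \eqref{eq:det}, each $s$ contributes $O\big(\bar\rho^{\,n/2}\sqrt{t(1+t/\bar\rho)}\big)$ to \eqref{eq:CS}. This proves Lemma~\ref{lem:count}(i).

\subsection{Counting Cells with Three Tight Directions}

Now let $Z$ be the union of the cells in part (ii). Fix $x\in Z_s$, with $4\eta$-tight directions $u_1,u_2,u_3$ at pairwise distance at least $\alpha$. We will show that
\begin{equation}\label{eq:two}
 \lambda_1\lambda_2\gtrsim\frac s\eta\cdot\frac{\alpha^2}\eta.
\end{equation}
By \eqref{eq:minty}, this improves \eqref{eq:primal} by a factor of $\eta/\alpha^2$. The bound \eqref{eq:det} still holds, so \eqref{eq:CS} then gives part (ii).

The $u_i$ lie in $\partial_{4\eta}f_U(x)$, so $1-u_i\cdot u\le4\sigma$ by \eqref{eq:scale}. One of them is at distance at least $\alpha/2$ from $u$. Hence $\sigma\ge\alpha^2/32>\eta$, and $\sigma\approx s$. Give each slope $p'$ the coordinates
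\[
 \hat p'=(\xi,\zeta)=\big(\pi_up'/\sqrt\sigma,\ (1-p'\cdot u)/\sigma\big).
\]
Then $u$ is the origin, and $|p'|^2-1=\sigma\,\Xi(\hat p')$, where $\Xi(\xi,\zeta)=|\xi|^2+\sigma\zeta^2-2\zeta$. The points $\hat u_i$ are bounded and satisfy $\Xi=0$. Choose $p_*\in\partial_\eta f_U(x)$ attaining $\sigma$. Then $\hat p_*=(\xi_*,1)$, and $a=|\xi_*|^2+\sigma\le2$ because $|p_*|\le1$.

Let $\tau$ be the greatest distance from a point $\hat u_i$ to the line $\RE\hat p_*$. Write $\hat u_i=k_i\hat p_*+O(\tau)$ with $k_i=O(1)$. Substituting into $\Xi=0$ gives
\[
 k_i(ak_i-2)=O(\tau).
\]
If $|ak_i-2|\ge1$, then $k_i=O(\tau)$. Otherwise $1<ak_i<3$, so both $k_i$ and $a$ are bounded below by positive constants, and $k_i=2/a+O(\tau)$. Two of the three points fall in the same case and so are within $O(\tau)$ of each other. In the original coordinates their distance is $O(\tau\sqrt\sigma)$. Therefore $\tau\gtrsim\alpha/\sqrt s$.

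Take an index $i$ attaining $\tau$, and put $v_1=T(p_*-u)/s$ and $v_2=T(u_i-u)/s$. Since $\sigma\approx s$ and $|u-\nu|\le3\sqrt s$, these vectors are the images of $\hat p_*$ and $\hat u_i$ under a bounded linear map with bounded inverse. They span a parallelogram of area $\gtrsim\alpha/\sqrt s$. By \eqref{eq:scale}, $s|v_j\cdot\hat y|\le4w(T\hat y)$ for all $\hat y$. So \eqref{eq:H} gives
\[
 \hat H[\hat y,\hat y]\gtrsim\frac s\eta\big((v_1\cdot\hat y)^2+(v_2\cdot\hat y)^2\big).
\]
It follows that $\lambda_1\lambda_2\gtrsim(s/\eta)^2\alpha^2/s$, which is \eqref{eq:two}. \qed

\section{Encoding the Data Structure}\label{sec:bits}

To prove Theorem~\ref{thm:bits}, take $\eps$ to be a power of two. We use the spare factors of $1/\Lambda$ in the storage bounds to pay for the lengths of the words. The small grandchildren have no spare factor and are treated by table lookup.

\subsection{Rounding in Local Coordinates}

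The structure stores cells, affine functions, cubes, centers, and pointers. Cells and affine functions may be perturbed within \eqref{eq:cell} and \eqref{eq:round}. A center $e'=k/|k|$ is stored through its integer label $k$, and the query computes an orthonormal frame for it by a fixed rule.

For the root and its large children, all magnitudes and tolerances are polynomial in $\eps$ and $1/\eps$. So $O(\Lambda_1)$ bits per word suffice. These parts have $O(\eps^{-n/2}/\Lambda_1)$ words, including a header of $O(1)$ words for every child. They take $O(\eps^{-n/2})$ bits.

Now consider a small child $(U,e,X)$ with budget $N$. Its header holds a point $o$ within $\eps$ of $X$, and a number $c$ within $\eps$ of $f_U(o)$. We anchor the grids of its children at the projections of $o$. Within its subtree, we represent a point $x$ and an affine function $\ell$ by
\[
 \big(\pi_e(x-o)/\sqrt\eps,\ e\cdot(x-o)\big)\qquad\text{and}\qquad\big(\ell(x)-c-e\cdot(x-o)\big)/\eps.
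\]
In these coordinates, all cells of the subtree lie within distance $2^{O(\Lambda_2)}$ of the origin. By \eqref{eq:levels}, their defining balls contain Euclidean balls of radius $2^{-O(\Lambda_2)}$.

By \eqref{eq:cap} and Lemma~\ref{lem:laplace}, the tangent planes in the subtree have slopes $p$ with $|\pi_ep|=O(\theta_1)$ and $|e\cdot p-1|=O(\theta_1^2)$. At their points of tangency, they are within $O(\theta_1\Delta)$ of $c+e\cdot(x-o)$. Their new coefficients are therefore at most $2^{O(\Lambda_2)}$, and precision $2^{-O(\Lambda_2)}$ meets \eqref{eq:round}.

Cube indices, center labels, and pointers are stored relative to reference values in the header, and each takes $O(\Lambda_2)$ bits. Apart from the small grandchildren's affine functions, the subtree has $O(N/\Lambda_2)$ words. It thus takes $O(N)$ bits.

\subsection{Table Lookup}

We use Bronshtein's theorem~\cite{Bro76}: the convex $1$-Lipschitz functions from $[0,1]^n$ to $[-1,1]$ can be covered by $2^{O(\tau^{-n/2})}$ sets of diameter $\tau$ in the uniform norm.

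Let $W$ be a small grandchild with parameter $t$. Let $y$ be the coordinates of $x-o$ in its frame, with $y_d$ along its center, and put $\phi(y)=f_W(x)-c$. Its domain lies in $|y|\le5$. By \eqref{eq:cap}, $|\phi(y)-y_d|\le\eps2^{O(\Lambda_2)}$ at points with $|y_d|=O(1)$ that project to within $O(\theta_2)$ of its cubes. This error is less than $1$.

The boundary of $\{\phi\le7\}$ is the graph of a concave $2\theta_2$-Lipschitz function $\Phi$ of the first $n$ coordinates. Near the cubes, $|\Phi-7|\le\eps2^{O(\Lambda_2)}$. For $y$ over a cube with $|y|\le5$, the value $7-\phi(y)$ is the distance from $y$ to this graph. It is attained over the same cube enlarged by $13\theta_2$. So if two such functions $\Phi$ agree to within $O(\eps)$ on the enlarged cube, the functions $\phi$ agree to within $O(\eps)$ at these points $y$.

Assign $W$ a \emph{type} by recording, for each of its cubes:
\begin{itemize}
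\item the position of the cube, using $O(\Lambda_2)$ bits;
\item the value of $\Phi$ at its center to within $\eps$, using $O(\Lambda_2)$ bits;
\item the function $\Phi$, minus that value, on the enlarged cube to within $\eps$, using $O(\rho_2^{n/2})$ bits.
\end{itemize}
The last bound is Bronshtein's theorem, after scaling arguments by $\Theta(1/\theta_2)$ and values by $\Theta(1/\theta_2^2)$. A type takes $O(t\rho_2^{n/2})$ bits, which is within the budget of $W$.

For each type that occurs, choose one grandchild of that type. Store its affine functions from Lemma~\ref{lem:scan} in a shared table, in its local coordinates and rounded to $O(\Lambda_1)$ bits. They are accurate on its set $X^+$, which includes all $|y|\le5$ over the cubes. So they approximate $\phi$ to within $O(\eps)$ for every grandchild of that type. Their slopes differ by $O(\theta_2)$, and their smooth maximum is a solution exactly as in Lemma~\ref{lem:scan}.

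Since $t<\rho_2$, the length of a type is polynomial in $\log\log(1/\eps)$. It can be read in one step, and the table indexed by types takes $\eps^{-o(1)}$ bits. Summing the budgets gives $O(1/\eps^{n/2})$ bits in all, which proves Theorem~\ref{thm:bits}. \qed

\section{Concluding Remarks}

We have shown that the boundary distance in a convex body has a smooth, strictly concave approximation with logarithmic query time and the smallest possible number of bits, up to a constant factor. This removes the factor of $1/\sqrt\eps$ from the main theorem of~\cite{AbM23}. It also answers the question about spurious local minima for the distance function studied there.

Our results concern the existence of the data structure and the cost of queries. We have not analyzed preprocessing, and the hidden constants are large. It would be interesting to find a construction whose running time is nearly linear in the input and output sizes. We have also bounded only the first two derivatives. We do not know whether derivatives of every order $k$ can be kept to $O(\eps^{1-k})$ with the same storage and query time.

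\end{document}
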